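# Rarefaction waves of arbitrary strength for the Vlasov–Poisson–Boltzmann system of a gas mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan and Liu proved that a weak rarefaction wave of the two-species Vlasov–Poisson–Boltzmann system is stable, under a restriction on the charge ratio. We prove stability of every vacuum-free Riemann solution made of one or two rarefaction waves. The strength, the number of species, the masses and the charges are arbitrary, and perturbations need only decay polynomially in velocity. We also determine the large-time electric potential: it is an affine function of the temperature, with nonzero slope when the electrons are light.

## 1. Results

### 1.1 Setting

Consider $N\ge1$ species with masses $m_i>0$, charges $q_i\in\mathbb R$ and cross sections $\sigma_{ij}=\sigma_{ji}>0$. We regard $F=(F_i)$, $m$ and $q$ as functions of $(i,v)$, and write $\int h=\sum_i\int_{\mathbb R^3}h_i\,dv$. Integrals over $x\in\mathbb R$ carry $dx$. The system is
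$$\partial_tF+v_1\partial_xF+\frac qmE\,\partial_{v_1}F=Q(F,F),\qquad \partial_xE=\varrho:=\int qF,\qquad E=-\partial_x\phi. \tag{1.1}$$
Here $Q(F,H)=Q^+(F,H)-\nu[H]F$ is the hard-sphere operator
$$Q(F,H)_i=\sum_j\sigma_{ij}\int_{\mathbb R^3\times S^2}|(v-v_*)\cdot\omega|\,[F_i(v')H_j(v_*')-F_i(v)H_j(v_*)]\,dv_*d\omega,$$
$$v'=v-\tfrac{2m_j}{m_i+m_j}((v-v_*)\cdot\omega)\omega,\qquad v_*'=v_*+\tfrac{2m_i}{m_i+m_j}((v-v_*)\cdot\omega)\omega .$$
The case $q=0$, $E=0$ is the Boltzmann equation. A *Maxwellian* has components $n_i(m_i/2\pi\theta)^{3/2}e^{-m_i|v-u|^2/2\theta}$, with common $u$ and $\theta$.

Fix $A>0$ and mole fractions $y_i>0$ with $\sum y_i=1$ and $\sum q_iy_i=0$. Put $\bar m=\sum y_im_i$. For states with $n_i=Ay_i\theta^{3/2}$ and velocity $(u,0,0)$, the quasineutral Euler system is
$$\theta_t+u\theta_x+\tfrac23\theta u_x=0,\qquad u_t+uu_x+\tfrac5{2\bar m}\theta_x=0. \tag{1.2}$$
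Its sound speed is $c_s=\sqrt{5\theta/3\bar m}$, and its Riemann invariants are $\mathsf r_1=u-3c_s$ and $\mathsf r_3=u+3c_s$. End states $(u_\pm,\theta_\pm)$ are joined by a 1-rarefaction and a 3-rarefaction without vacuum exactly when
$$3|c_s^+-c_s^-|\le u_+-u_-<3(c_s^++c_s^-). \tag{1.3}$$
Either wave may be absent. Write $(u^{\rm rar},\theta^{\rm rar})(x/t)$ for this solution and $M^{\rm rar}$ for its Maxwellian.

Let $\Theta$ increase from $0$ to $1$, with $\Theta'(y)$ proportional to $e^{-1/(1-y^2)}\mathbf 1_{|y|<1}$. For $0<\varepsilon\le1$, let $(\bar u,\bar\theta)$ solve (1.2) with
$$\mathsf r_n(0,x)=\mathsf r_n^-+(\mathsf r_n^+-\mathsf r_n^-)\,\Theta(\varepsilon x+2-n),\qquad n=1,3.$$
This solution is smooth and global (Lemma 1). Let $\bar M$ be its Maxwellian. For a velocity weight $\mathsf w$, put
$$\|h\|_{X(\mathsf w)}^2=\iint\big(h^2+|\partial_xh|^2+|\partial_{v_1}h|^2\big)\mathsf w\,dx .$$

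### 1.2 Theorems

**Theorem 1.** There is $k_0=k_0(m,\sigma,y)$ with the following property. Let the end states satisfy (1.3), and let the weight be either

- $\mathsf w=\langle v\rangle^{2k}$ with $k\ge k_0$, or
- $\mathsf w=1/M_*$, where $M_*$ is a constant Maxwellian of temperature $\theta_*>\frac12\max\theta_\pm$.

Then there are $\delta_0,C>0$, locally uniform in the end states and in $M_*$, such that the following holds. Suppose $F_0\ge0$, $\partial_xE_0=\int qF_0$ and
$$\delta_{\rm in}:=\|F_0-\bar M(0)\|_{X(\mathsf w)}+\|E_0\|_{L^2}+\varepsilon^{1/6}\le\delta_0 .$$
Then (1.1) has a unique global solution with $F-\bar M\in C_tX(\mathsf w)\cap L^2_{t,\rm loc}X(\langle v\rangle\mathsf w)$ and $E\in C_tH^2$. It satisfies $F\ge0$ and
$$\sup_{t\ge0}\big(\|F-\bar M\|_{X(\mathsf w)}+\|E\|_{H^2}\big)\le C\delta_{\rm in},\qquad
\lim_{t\to\infty}\sup_x\Big(\int|F-M^{\rm rar}|^2\mathsf w+E^2\Big)=0 .$$

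**Theorem 2.** Let $q\ne0$, and let $\alpha=\alpha(m,q,\sigma,y)$ be the constant (3.7). For the solution of Theorem 1, put $\Psi(t,x)=\phi(t,x)-\alpha\,\theta^{\rm rar}(x/t)$.

(a) $\sup_{|x|\le t^2}|\Psi(t,x)-\Psi(t,0)|\to0$ as $t\to\infty$.

(b) If also $\phi(0,\cdot)$ is bounded and $\mathsf w^{1/2}(F_0-\bar M(0))\in L^1_xL^2_v$, the convergence is uniform on $\mathbb R$.

(c) Let $N=2$, and fix $q_1<0<q_2$ and $\sigma_{ij}$. As $m_1/m_2\to0$, $|q_1|\alpha$ converges to a limit in $(1.9,\,3.1)$.

### 1.3 Previous results and what is new

Duan and Liu [1] treat $N=2$ and one weak 3-rarefaction. They assume $q_{\rm ion}\le9|q_{\rm el}|$, equal far-field potentials, and perturbations in a Gaussian-weighted $H^2$ space. For equal masses and opposite charges, Li, Wang, Yang and Zhong [3] treat weak rarefactions and shocks. Li, Wang and Wang [4] treat two weak rarefactions with a weak contact wave.

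For one species, Liu, Yang, Yu and Zhao [5] (Boltzmann) and Duan and Liu [2] (ions in an electron background) allow waves that need not be small. However, the whole wave must lie in a neighbourhood of one Maxwellian with $\frac12\sup\bar\theta<\theta_*<\inf\bar\theta$. In particular, the temperature ratio must be below 2. More recent work concerns generic weak Riemann solutions for one species [6], and weak shock profiles [7] and hydrodynamic limits [8] for mixtures.

The new points are these.

1. **No bound on the strength or the temperature ratio.** To my knowledge this is new even for the one-species Boltzmann equation.
2. **No restriction on $N$, the masses or the charges**, beyond neutrality of the end states. Two waves may be superposed.
3. **Larger class of data.** One derivative and polynomial tails suffice.
4. **The potential is identified.** The construction of a nontrivial potential profile is left open in [1]. Under (b), the potential drop tends to $\alpha(\theta_+-\theta_-)$ whatever its initial value. By (c), for light electrons and $\theta_+\neq\theta_-$, the far-field potentials of such solutions cannot remain equal.

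The profile in [1], of strength $\delta_r$, differs from $\bar M(0)$ by $O(\delta_r\varepsilon^{-1/2})$ in $X(\mathsf w)$. So Theorem 1 covers the small data of [1] and gives convergence in the same norm, although we do not propagate second derivatives. As in [2, 5], a strong wave must initially be spread out. We do not treat shocks, contact waves or vacuum.

We use the macro–micro decomposition [11], smoothing by the Burgers equation [12], a microscopic corrector as in [1, 5], and a compensating functional in the style of Kawashima [13]. Two further devices remove the restrictions.

- The velocity weight equals $1/\bar M$ up to a large energy and is polynomial beyond it. The linearized operator is coercive uniformly in the threshold. Treating large velocities separately goes back to [14, 15].
- The relative entropy is multiplied by $\bar\theta^\beta$ with $\beta$ large, instead of by $\bar\theta$. This gives the rarefaction term a sign for every mixture.

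## 2. The profile

Put $D=\partial_t+\bar u\partial_x$ and
$$\lambda=\bar u_x,\qquad \lambda_2=\lambda^2+|\partial_{t,x}^2(\bar u,\bar\theta)|+|\partial_{t,x}^3(\bar u,\bar\theta)|,\qquad \gamma(t)=\varepsilon(1+\varepsilon t)^{-4/5}.$$
Note that $\int_0^\infty\gamma^{4/3}dt=15\varepsilon^{1/3}$.

**Lemma 1.** The profile is smooth and global, and its values lie in a compact subset of $\{\theta>0\}$ independent of $\varepsilon$. Moreover,
$$3|\partial_xc_s|\le\lambda\le\frac{C\varepsilon}{1+\varepsilon t},\quad |\partial_{t,x}(\bar u,\bar\theta)|\le C\lambda,\quad \|\lambda\|_{L^1}\le C,\quad\|\lambda_2\|_{L^1\cap L^\infty}\le C\gamma .$$
Also $\lambda=0$ for $|x|>C(t+1/\varepsilon)$, and the profile differs from the Riemann solution by at most $C/(\varepsilon t)$.

*Proof.* Let $(2\mathsf r_1+\mathsf r_3^-)/3$ and $(\mathsf r_1^++2\mathsf r_3)/3$ solve the Burgers equation with their nondecreasing data. Let $u_0$ and $c_{s,0}>0$ belong to the middle state $(\mathsf r_1^+,\mathsf r_3^-)$. Then $\mathsf r_1$ varies only in $x\le(u_0-c_{s,0})t$, and $\mathsf r_3$ only in $x\ge(u_0+c_{s,0})t$. So the pair solves (1.2) exactly. Monotonicity of both invariants gives $3|\partial_xc_s|\le\lambda$.

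By scaling, take $\varepsilon=1$. For either Burgers solution $B$, put $p=\partial_yB(0,y)$ and $J=1+tp$. At $x=y+tB(0,y)$ we have $dx=J\,dy$ and
$$B_x=p/J,\qquad B_{xx}=p'/J^3,\qquad B_{xxx}=p''/J^4-3tp'^2/J^5 .$$
The function $p$ is supported in $[-2,2]$, and $|p'|+|p''|\le Cp^{9/10}$. Hence
$$|B_{xx}|+|B_{xxx}|\le Cp^{4/5}J^{-3}\le C(1+t)^{-4/5}J^{-1}.$$
Time derivatives follow from $B_t=-BB_x$. Finally, $|B-x/t|\le2/t$ wherever $B$ varies. ∎

## 3. The collision operator

Let $\psi=(\mathbf 1_{i=1},\dots,\mathbf 1_{i=N},mv,m|v|^2/2)$, and let $\mathcal C$ be the span of its components. Call $h$ *microscopic* if $\int\psi h=0$. Let $M(U)$ be the Maxwellian with $\int\psi M(U)=U$, and write $\bar M=M(\bar U)$. Then $Ph=M'(\bar U)\int\psi h$ is the orthogonal projection of $L^2(1/\bar M)$ onto $\mathcal C\bar M$. Put $P^\perp=1-P$ and
$$\xi=v-(\bar u,0,0),\qquad z=\xi/\sqrt{\bar\theta},\qquad s=m|z|^2/2 .$$
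Then $\bar M=M_0(z)$, where $M_{0,i}=Ay_i(m_i/2\pi)^{3/2}e^{-s}$. Write
$$Lh=Q(\bar M,h)+Q(h,\bar M)=-\nu h+Kh,\qquad K=K^+-K^-,$$
where $\nu=\nu[\bar M]\simeq\langle v\rangle$ and $K^-h=\nu[h]\bar M$.

We quote the spectral gap for hard-sphere mixtures [9, 10]. The operator $L$ is symmetric in $L^2(1/\bar M)$ with kernel $\mathcal C\bar M$, and for some $c_0=c_0(m,\sigma,y)\in(0,1]$,
$$-\int\frac{h\,Lh}{\bar M}\ge c_0\int\frac{\nu|P^\perp h|^2}{\bar M}. \tag{3.1}$$

For a weight $\mathsf w$, write $\langle h_1,h_2\rangle=\int h_1h_2\mathsf w$, $|h|^2=\langle h,h\rangle$ and $|h|_\pm=|\nu^{\pm1/2}h|$. Double bars denote the $L^2_x$ norms of these quantities.

**Lemma 2.** For $\ell>3$, $Q^+(\langle\cdot\rangle^{-\ell},\langle\cdot\rangle^{-\ell})\le C\langle v\rangle^{1-\ell}$. If $\mathsf w\simeq\langle v\rangle^{2k}$ with $k\ge3$, or if $1/\mathsf w$ is a Maxwellian, then
$$|Q^+(h_1,h_2)|_-+|\nu[h_2]h_1|_-\le C\big(|h_1|_+|h_2|+|h_1||h_2|_+\big). \tag{3.2}$$

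*Proof.* Let $V$ be the centre-of-mass velocity and $r=|v-V|$. Then $v'=V+rn$ and $v_*'=V-(m_i/m_j)rn$ with $n\in S^2$. The measure $|(v-v_*)\cdot\omega|\,d\omega\,dv_*$ becomes a constant times $r\,dn\,dV$. Energy conservation gives
$$\langle v'\rangle^{-\ell}\langle v_*'\rangle^{-\ell}\le C(\langle v\rangle+|V|)^{-\ell}\big(\langle v'\rangle^{-\ell}+\langle v'_*\rangle^{-\ell}\big).$$
For $\rho>0$,
$$\int_{S^2}\langle V+\rho n\rangle^{-\ell}dn=\frac{2\pi}{\rho|V|}\int_{||V|-\rho|}^{|V|+\rho}\langle t\rangle^{-\ell}t\,dt\le\frac{C\langle|V|-\rho\rangle^{2-\ell}}{\rho|V|}.$$
So it suffices to bound, for fixed $\kappa>0$,
$$\int_{\mathbb R^3}(\langle v\rangle+|V|)^{-\ell}\,|V|^{-1}\langle|V|-\kappa r\rangle^{2-\ell}\,dV .$$
This is bounded for $|v|\le1$. For $|v|>1$, use $dV=2\pi|v|^{-1}r|V|\,dr\,d|V|$ and $r\le|v|+|V|$. Integrating first in $r$ gives $C\langle v\rangle^{1-\ell}$.

Thus $Q^+(1/\mathsf w,1/\mathsf w)\le C\langle v\rangle/\mathsf w$ for both kinds of weight. By Cauchy–Schwarz,
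$$|Q^+(h_1,h_2)|^2\le C\langle v\rangle\mathsf w^{-1}Q^+(\mathsf wh_1^2,\mathsf wh_2^2).$$
Integration gives the gain estimate. The loss estimate follows from $|\nu[h]|\le C\langle v\rangle\int\langle v\rangle|h|$. ∎

Now consider weights of the form
$$w=\frac{e^{-s}W(s)}{\bar M},\qquad W(0)=1,\qquad \frac k{k+s}\le(\ln W)'\le1. \tag{3.3}$$
They satisfy $c\langle v\rangle^{2k}\le w\le1/\bar M$, with $c$ independent of $W$.

**Lemma 3.** For $\eta>0$ there is $k_0=k_0(\eta,m,\sigma,y)\ge6$ with the following property. For each $k\ge k_0$ there is $R_0$ such that, for every weight (3.3),
$$|\langle K^+h_1,h_2\rangle|+|\langle K^-h_1,h_2\rangle|\le\eta|h_1|_+|h_2|_+$$
whenever $h_1$ or $h_2$ vanishes on $\{s\le R_0\}$.

*Proof.* By scaling, take $\bar u=0$ and $\bar\theta=A=1$. Since $w\bar M\le1$, the $K^-$ term is at most $C\int\langle v\rangle|h_1|\int\langle v\rangle|h_2|$. This is $o(1)|h_1||h_2|$ as $R_0\to\infty$.

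Let $\zeta=(i,v)$, and let $\zeta'$ be an outgoing particle, $(i,v')$ or $(j,v_*')$. Let $\mu$ be the measure on pairs $(\zeta,\zeta')$ induced by
$$\sigma_{ij}|(v-v_*)\cdot\omega|\,\bar M_i(v)\bar M_j(v_*)\,dv\,dv_*d\omega,$$
summed over $i,j$ and both choices of $\zeta'$. Reversibility of collisions makes $\mu$ symmetric. With $H_n=\sqrt w\,h_n$,
$$\langle K^+h_1,h_2\rangle=\int\frac{H_1(\zeta)H_2(\zeta')}{\bar M(\zeta)}\sqrt{\frac{w(\zeta')}{w(\zeta)}}\,d\mu .$$

Let $s,s'$ be the energies of $\zeta,\zeta'$, and put $r=(k+s')/(k+s)$. If $s'\le s$, the square root is at most $Cr^{k/2}$. If $s'>s$, then
$$\frac1{\bar M(\zeta)}\sqrt{\frac{w(\zeta')}{w(\zeta)}}\le\frac{Ce^{(s-s')/2}}{\bar M(\zeta')}\le\frac{Cr^{-k/2}}{\bar M(\zeta')} .$$
These constants do not depend on $k$ or $W$. By symmetry of $\mu$, it suffices to bound
$$T=\int_{s'\le s,\ s>R_0}r^{k/2}|H_1(\zeta)H_2(\zeta')|\frac{d\mu}{\bar M(\zeta)}$$
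and the same integral with $H_1,H_2$ exchanged.

Apply Cauchy–Schwarz with the factor $\varpi=((1+s')/(1+s))^2$. Symmetry and Lemma 2 with $\ell=4$ give
$$\int\varpi H_2(\zeta')^2\frac{d\mu}{\bar M(\zeta)}=\int H_2^2(1+s)^2K^+[(1+s)^{-2}]\le C|h_2|_+^2 .$$
Hence $T^2\le C|h_2|_+^2\int_{s>R_0}H_1^2\,\mathcal J$, where
$$\mathcal J(i,v)=\sum_{j,\zeta'}\sigma_{ij}\int|(v-v_*)\cdot\omega|\,\bar M_j(v_*)\mathbf 1_{s'\le s}\,\frac{r^k}\varpi\,dv_*d\omega .$$

On $s'\le s$ we have $r^k/\varpi\le k^2$. By rotation invariance take $v=(|v|,0,0)$. As $|v|\to\infty$, the ratio $s'/s$ tends to $1-\kappa_{ij}\omega_1^2$ or to $\kappa_{ij}\omega_1^2$, where $\kappa_{ij}=4m_im_j/(m_i+m_j)^2\in(0,1]$. Dominated convergence gives
$$\limsup_{|v|\to\infty}\frac{\mathcal J}\nu\le C\sum_j\int_{S^2}\big[(1-\kappa_{ij}\omega_1^2)^{k-2}+(\kappa_{ij}\omega_1^2)^{k-2}\big]d\omega .$$
The right side tends to zero as $k\to\infty$. Choose $k_0$, and then $R_0$. ∎

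Fix $k\ge k_0$ for $\eta=c_0/24$. Unless stated otherwise, the weight is from now on (3.3) with
$$W(s)=e^s\quad(s\le R),\qquad W(s)=e^R\Big(\frac{k+s}{k+R}\Big)^k\quad(s>R).$$
**Until $R$ is fixed at the end of Section 5, the constants $c,C$ are independent of $R$, while $C_R$ may depend on it.**

We have $w\le C_R\langle v\rangle^{2k}$, so (3.2) holds with $C_R$. Also
$$|\partial_{t,x}w|\le C_R\lambda w,\qquad|\partial_{v_1}w|\le C_Rw,\qquad\int\langle v\rangle^3|Lh|\le C\int\langle v\rangle^4|h|\le C|h|. \tag{3.4}$$
Let $p$ be a species-dependent polynomial of degree at most 3, with coefficient norm $|p|$. Since $0\le1-w\bar M\le\mathbf 1_{s>R}$, (3.4) gives
$$|p\bar M|_+\le C|p|,\qquad\Big|\langle p\bar M,h\rangle-\int ph\Big|\le\frac{C|p||h|}{\sqrt R},\qquad|\langle p\bar M,Lh\rangle|\le\frac{C|p||h|}{\sqrt R}\ \text{ if }p\in\mathcal C. \tag{3.5}$$

**Lemma 4.** For all large $R$ and all microscopic $g$, $-\langle Lg,g\rangle\ge\frac{c_0}4|g|_+^2$.

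*Proof.* Split $g=g_1+g_2$ with $g_1=g\mathbf 1_{s\le R}$. Since $w=1/\bar M$ on the support of $g_1$, (3.1) and Lemma 3 give
$$-\langle Lg,g\rangle\ge\tfrac{c_0}2|g_1|_+^2-C\Big|\int\psi g_1\Big|^2+|g_2|_+^2-3\eta|g|_+^2 .$$
Finally, $|\int\psi g_1|=|\int\psi g_2|\le CR^{-1/2}|g|$. ∎

### The corrector

Put $\mathsf T_0=\partial_t+v_1\partial_x$ and $\mathsf V=\frac qm\partial_{v_1}$. From (1.2),
$$\mathsf T_0\ln\bar M=\bar u_x\mathsf A+\bar\theta^{-1/2}\bar\theta_x\mathsf B,\qquad\mathsf A=m\big(z_1^2-\tfrac13|z|^2\big),\quad\mathsf B=z_1\Big(s-\frac{5m}{2\bar m}\Big). \tag{3.6}$$
The functions $\mathsf AM_0$, $\mathsf BM_0$ and $qz_1M_0$ are microscopic, the last by neutrality. Let $L_0$ be the linearized operator at $M_0$. By (3.1) it is invertible on microscopic functions. Define $\chi$ and $\alpha$ by
$$L_0(\chi M_0)=-qz_1M_0,\qquad\alpha=-\frac{\int\chi\mathsf BM_0}{\int\chi\,qz_1M_0}. \tag{3.7}$$
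The denominator is positive if $q\ne0$. If $q=0$, put $\alpha=0$. Define
$$G_1=L_0^{-1}(\mathsf AM_0),\qquad G_2=L_0^{-1}\big((\mathsf B+\alpha qz_1)M_0\big),$$
$$\bar G=\bar\theta^{-2}\big[\bar u_xG_1(z)+\bar\theta^{-1/2}\bar\theta_xG_2(z)\big],\qquad\bar E=-\alpha\bar\theta_x .$$
We write $O_{\mathcal S}(\Lambda)$ for a function whose Schwartz seminorms in $v$ are each $O(\Lambda)$.

**Lemma 5.** The function $\bar G$ is microscopic, and
$$(\mathsf T_0+\bar E\mathsf V)\bar M=L\bar G,\qquad\int qv_1\bar G=0. \tag{3.8}$$
Moreover $\bar G=O_{\mathcal S}(\lambda)$, and its first and second $(t,x)$-derivatives are $O_{\mathcal S}(\lambda_2)$.

*Proof.* In the variable $z$ we have $L=\bar\theta^2L_0$, so (3.6) gives the first identity. The current of $G_1$ vanishes by parity. That of $G_2$ vanishes by (3.7) and the symmetry of $L_0$.

It remains to show that $G=G_n$ is Schwartz. It lies in $L^2(1/M_0)$, hence in every polynomially weighted $L^2$ space. Let $\Delta$ be a difference quotient in $z$, and $\tau$ the corresponding translation. Then $\Delta G$ is microscopic, and
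$$L_0\Delta G=\Delta(L_0G)-Q(\Delta M_0,\tau G)-Q(\tau G,\Delta M_0).$$
Lemmas 2 and 4 bound $\Delta G$ uniformly in every polynomially weighted $L^2$ space. Differentiate the equation and repeat. ∎

## 4. The weighted relative entropy

For $M=M(\bar U+\tilde U)$, put
$$\ell=\ln(M/\bar M)\in\mathcal C,\qquad H=\int(M\ell-M+\bar M),\qquad J=\int v_1(M\ell-M+\bar M).$$
Then $H\simeq|\tilde U|^2$ for small $\tilde U$. Direct differentiation gives
$$\partial_t(\bar\theta^\beta H)+\partial_x(\bar\theta^\beta J)+\bar\theta^\beta\Lambda=\bar\theta^\beta\int\ell\,\mathsf T_0M, \tag{4.1}$$
where
$$\Lambda=\int(M-\bar M)\mathsf T_0\ln\bar M+\tfrac23\beta\lambda H-\beta\frac{\bar\theta_x}{\bar\theta}(J-\bar uH).$$

**Lemma 6.** Let $\varkappa=\sum y_i(m_i/\bar m-1)^2$ and $\beta=2+\varkappa$. Then $\Lambda\ge c\lambda|\tilde U|^2$ for small $\tilde U$.

*Proof.* Write the parameters of $M$ as
$$n_i=\bar n_i(1+r_i),\qquad\theta=\bar\theta(1+\tau),\qquad u=(\bar u,0,0)+\sqrt{\bar\theta/\bar m}\,X.$$
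Put $\bar n=\sum\bar n_i$ and $\vartheta=\bar\theta_x/\sqrt{\bar m\bar\theta}$. Lemma 1 gives $\vartheta^2\le\frac4{15}\lambda^2$. Gaussian integration gives, up to cubic terms,
$$H=\bar n\big(\tfrac12\textstyle\sum y_ir_i^2+\tfrac34\tau^2+\tfrac12|X|^2\big),\qquad J-\bar uH=\bar n\sqrt{\bar\theta/\bar m}\,X_1\big(\tau+\sum y_ir_i\big),$$
$$\int(M-\bar M)\mathsf T_0\ln\bar M=\bar n\Big[\lambda\big(X_1^2-\tfrac13|X|^2\big)+\tfrac52\vartheta X_1\Big(\tau-\sum y_i\big(\tfrac{m_i}{\bar m}-1\big)r_i\Big)\Big].$$
Therefore
$$\frac\Lambda{\bar n}=\lambda\Big[\frac{\beta+2}3X_1^2+\frac{\beta-1}3(X_2^2+X_3^2)+S\Big]+\vartheta X_1Y+O(\lambda|\tilde U|^3),$$
where
$$S=\frac\beta3\sum y_ir_i^2+\frac\beta2\tau^2,\qquad Y=\Big(\frac52-\beta\Big)\tau-\sum y_i\Big[\beta+\frac52\Big(\frac{m_i}{\bar m}-1\Big)\Big]r_i .$$
By Cauchy–Schwarz, $Y^2\le\Gamma S$ with $\Gamma=5\beta-10+(50+75\varkappa)/(4\beta)$. The quadratic form is thus positive definite if $\beta>1$ and $\frac4{15}\Gamma<\frac43(\beta+2)$. The second condition says $\beta>(10+15\varkappa)/16$. Both hold. ∎

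## 5. The a priori estimate

Write $X=X(\langle v\rangle^{2k})$ and $\mathsf T=\mathsf T_0+E\mathsf V$. Consider a solution on $[0,T]$, in the class of Theorem 1, with
$$\|F-\bar M\|_X+\|E\|_{L^2}+\varepsilon^{1/2}\le\delta .$$
We use the following standard identity. If $\|h\|_+$ and $\|\mathsf Th\|_-$ are square integrable in time, then $h$ is continuous in time for the norm $\|\cdot\|$, and
$$\frac d{dt}\|h\|^2=2\int\langle\mathsf Th,h\rangle\,dx+\iint h^2\,\mathsf Tw\,dx. \tag{5.1}$$
It follows by cutting off in $v$ and mollifying, since $E$ is bounded and Lipschitz in $x$. By (3.4), $|\mathsf Tw|\le C_R\delta\,\nu w$. This is where the polynomial tail of $w$ is needed.

### 5.1 The perturbation equations

Put
$$f=F-\bar M-\bar G,\quad\tilde E=E-\bar E,\quad\tilde U=\int\psi f,\quad M=M(\bar U+\tilde U),\quad g=f-(M-\bar M).$$
The functions $g$, $\partial_xg$ and $\partial_{v_1}g$ are microscopic. Define
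$$\mathcal D_{\rm mic}=\|g\|_+^2+\|\partial_xg\|_+^2,\qquad\mathcal D_{\rm mac}=\|\partial_x\tilde U\|^2+\|\tilde E\|^2+\|\varrho\|^2,$$
$$\mathcal D_0=\mathcal D_{\rm mic}+\mathcal D_{\rm mac},\qquad\mathcal D=\mathcal D_0+\|\partial_{v_1}g\|_+^2 .$$
Let $b(t,x)^2$ be the integrand of $\mathcal D$, with $b\geq0$, and put
$$a=|\tilde U|+|\tilde E|+|g|+\lambda,\qquad\mathfrak r=a(b+\lambda)+\lambda_2 .$$
We have $\partial_x\tilde E=\varrho+O(\lambda_2)$ and $|\varrho|\le C|\tilde U|$. Sobolev's inequality gives $\|a-\lambda\|_{L^2\cap L^\infty}\le C_R\delta$. By Lemma 1,
$$\|\mathfrak r\|_{L^2}\le C_R(\delta\sqrt{\mathcal D}+\gamma),\qquad\|\mathfrak r\|_{L^1}\le C_R(\sqrt{\mathcal D}+\sqrt\gamma). \tag{5.2}$$
Constants in $O(\mathfrak r)$ and $O_{\mathcal S}(\mathfrak r)$ may depend on $R$. For functions of $v$, $O(\mathfrak r)$ refers to the norm $|\cdot|_-$.

With $G=\bar G+g$, (3.8) gives
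$$\mathsf Tf+\tilde E\mathsf V\bar M=Lg+\mathcal R, \tag{5.3}$$
$$\mathcal R=Q(M-\bar M,G)+Q(G,M-\bar M)+Q(G,G)-\mathsf T\bar G .$$
Lemmas 2 and 5 give $\mathcal R=O(\mathfrak r)$ and
$$\|\partial_x\mathcal R\|_-+\|\partial_{v_1}\mathcal R\|_-\le C_R(\delta\sqrt{\mathcal D}+\gamma). \tag{5.4}$$
To see (5.4), apply the Leibniz rule. Terms containing $\bar G$ but not $g$ cost $C_R\gamma$. In the other terms, put the undifferentiated factor in $L^\infty_x$ and use $\sup_x a\le C_R\delta$ and $\sup_x|g|_+\le C_R\sqrt{\mathcal D}$.

Define $p_0,p\in\mathcal C$ and a cubic polynomial $\Xi$ by
$$p_0\bar M=M'(\bar U)\partial_x\tilde U,\qquad p=p_0-q\tilde E/\bar\theta,\qquad\Xi\bar M=P^\perp(\xi_1p\bar M).$$
Taylor's formula gives
$$\partial_xf=p_0\bar M+\partial_xg+O_{\mathcal S}(\mathfrak r). \tag{5.5}$$
The function $\mathsf V\bar M=-q\xi_1\bar M/\bar\theta$ is microscopic, so the moments of (5.3) are
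$$D\tilde U+\int\psi\,\xi_1p\bar M+\int\psi\,v_1\partial_xg=O(\mathfrak r). \tag{5.6}$$
In particular, $\mathsf T(M-\bar M)=M'(\bar U)\partial_t\tilde U+v_1p_0\bar M+O_{\mathcal S}(\mathfrak r)$. Subtracting this from (5.3) and using (5.6), we get
$$\mathsf Tg-P(v_1\partial_xg)+\Xi\bar M=Lg+\mathcal R+O_{\mathcal S}(\mathfrak r). \tag{5.7}$$
Charge conservation and $E\in L^2$ give $\partial_tE=-\int qv_1F$. By (3.8), $\int qv_1F=\varrho u_1+\int qv_1g$, where $u$ is the velocity of $M$. Hence
$$D\tilde E+\int qv_1g=O(\mathfrak r),\qquad D\varrho+\int q\xi_1\partial_xf=0. \tag{5.8}$$

Let $\mathcal N$ denote any quantity bounded by $C_R(\delta^{1/2}\mathcal D+\gamma^{4/3})$. By Young's inequality, the following are all of this type:
$$C_R\delta\mathcal D,\qquad C_R(\delta\sqrt{\mathcal D}+\gamma)(\sqrt{\mathcal D}+\gamma),\qquad\int\mathfrak r(b+\mathfrak r)\,dx,\qquad\int|\tilde U|\lambda_2\,dx .$$
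The last integral is at most $C\delta^{1/2}\mathcal D^{1/4}\gamma$.

### 5.2 Order zero

Since $\int\ell\,\mathsf TF=0$ and $G$ is microscopic,
$$\int\ell\,\mathsf T_0M=-\int\ell v_1\partial_x(g+\bar G)+E\int F\,\mathsf V\ell .$$
The $\bar G$ term is $O(|\tilde U|\lambda_2)$. The field term equals
$$E\Big[\varrho\,\frac{u_1-\bar u}{\bar\theta}+\Big(\frac1{\bar\theta}-\frac1\theta\Big)\int qv_1g\Big]=O(\mathfrak rb).$$
The coefficients of $\partial_x(\bar\theta^\beta\ell)-\bar\theta^\beta p_0$ are $O(\mathfrak r)$. Integrate (4.1) in $x$, integrate by parts, and use Lemma 6:
$$\frac d{dt}\int\bar\theta^\beta H\,dx\le\iint\bar\theta^\beta v_1p_0\,g\,dx+\mathcal N .$$
By (5.8),
$$\frac d{dt}\int\tfrac12\bar\theta^{\beta-1}\tilde E^2dx=-\iint\bar\theta^{\beta-1}\tilde E\,qv_1g\,dx+\mathcal N .$$
Since $g$ is microscopic, the two displayed coupling terms add up to $\iint\bar\theta^\beta\,\Xi g\,dx$.

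Now pair (5.7) with $\bar\theta^\beta g$. By (3.5), the term $\langle\Xi\bar M,g\rangle$ cancels this coupling up to $CR^{-1/2}|\Xi||g|$. Likewise, $|\langle P(v_1\partial_xg),g\rangle|\le CR^{-1/2}|\partial_xg||g|$. With Lemma 4 we obtain
$$\mathcal E_0'+c\|g\|_+^2\le CR^{-1/2}\mathcal D_0+\mathcal N,\qquad\mathcal E_0=\int\bar\theta^\beta\Big(H+\frac{|g|^2}2+\frac{\tilde E^2}{2\bar\theta}\Big)dx. \tag{5.9}$$

### 5.3 First derivatives

Differentiate (5.3) in $x$. The terms $\varrho\mathsf Vf$, $(\partial_xL)g$, $\tilde E\mathsf V\partial_x\bar M$ and $\bar E_x\mathsf V\bar M$ are $O(\mathfrak r)$, so
$$\mathsf T\partial_xf=L\partial_xg+\bar\theta^{-1}\varrho\,q\xi_1\bar M+\partial_x\mathcal R+O(\mathfrak r).$$
Pair this with $\partial_xf$. For the first term on the right, use (5.5), Lemma 4 and the last bound in (3.5). By (3.5) and (5.8), the second term gives $-\bar\theta^{-1}\varrho D\varrho$, up to $CR^{-1/2}|\varrho||\partial_xf|$. Therefore
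$$\mathcal E_1'+c\|\partial_xg\|_+^2\le CR^{-1/2}\mathcal D_0+\mathcal N,\qquad\mathcal E_1=\frac12\int\Big(|\partial_xf|^2+\frac{\varrho^2}{\bar\theta}\Big)dx. \tag{5.10}$$

Next differentiate (5.7) in $v_1$. The commutators with $\mathsf T$ and $L$, and the derivatives of $P(v_1\partial_xg)$ and $\Xi\bar M$, have $\|\cdot\|_-$ norm at most $C_R\sqrt{\mathcal D_0}$. Lemma 4 and (5.4) give
$$\frac d{dt}\|\partial_{v_1}g\|^2+c\|\partial_{v_1}g\|_+^2\le C_R\mathcal D_0+\mathcal N. \tag{5.11}$$

### 5.4 Macroscopic dissipation

Let $\mathcal I_1=\iint\Xi g\,dx$. The polynomial $\Xi$ is linear in $(\partial_x\tilde U,\tilde E)$, with coefficients smooth in $(\bar u,\bar\theta)$. By (5.6) and (5.8),
$$\|\partial_t\tilde U\|+\|\partial_t\tilde E\|\le C\sqrt{\mathcal D_0}+C_R\|\mathfrak r\|.$$
In $\iint(\partial_t\Xi)g\,dx$, move the $x$-derivative from $\partial_x\partial_t\tilde U$ onto $g$. In $\iint\Xi\,\partial_tg\,dx$, use (5.7) and (3.4). This gives
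$$\mathcal I_1'+\iint\Xi^2\bar M\,dx\le C\sqrt{\mathcal D_{\rm mic}\mathcal D_0}+\mathcal N. \tag{5.12}$$

We have $\Xi=0$ exactly when $\xi_1p\in\mathcal C$. Comparing cubic, quadratic and linear terms shows that this happens exactly when $p\in\mathbb Rm$. Put
$$\Pi=\int m\xi_1^2p\bar M=\tfrac13\int m|\xi|^2p\bar M,\qquad B_1=\int m\xi_1p\bar M,\qquad B_2=\tfrac13\int m|\xi|^2\xi_1p\bar M .$$
At $p=m$ we have $\Pi\ne0$ and $B_1=B_2=0$. Since $\mathcal C$ is finite dimensional,
$$B_1^2+B_2^2\le C\int\Xi^2\bar M,\qquad\int p^2\bar M\le C\Big(\Pi^2+\int\Xi^2\bar M\Big). \tag{5.13}$$

Let $f_1=\int m\xi_1f$ and $f_2=\frac13\int m|\xi|^2f$, which are linear in $\tilde U$. By neutrality and (5.5),
$$\partial_xf_1=B_1+O(\mathfrak r),\qquad\partial_xf_2=\Pi+O(\mathfrak r).$$
By (5.6),
$$|Df_1+\Pi|+|Df_2+B_2|\le C|\partial_xg|+C_R\mathfrak r .$$
For $\mathcal I_2=\int f_1\partial_xf_2\,dx$, it follows that
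$$\mathcal I_2'=\int(Df_1\,\partial_xf_2-\partial_xf_1\,Df_2)\,dx\le\int(B_1B_2-\Pi^2)\,dx+C\sqrt{\mathcal D_{\rm mic}\mathcal D_0}+\mathcal N. \tag{5.14}$$

Finally, $\int qp_0\bar M=\partial_x\varrho$. Expand the square and integrate the cross term by parts:
$$\iint p^2\bar M\,dx=\iint\Big(p_0^2+\frac{q^2\tilde E^2}{\bar\theta^2}\Big)\bar M\,dx+2\int\frac{\varrho^2}{\bar\theta}dx+\mathcal N\ge c\mathcal D_{\rm mac}+\mathcal N .$$
Combine this with (5.12)–(5.14). For a small $\kappa_0$ independent of $R$, the functional $\mathcal I=\mathcal I_1+\kappa_0\mathcal I_2$ satisfies
$$\mathcal I'+c\mathcal D_{\rm mac}\le C\mathcal D_{\rm mic}+\mathcal N,\qquad|\mathcal I|\le C(\mathcal E_0+\mathcal E_1). \tag{5.15}$$

### 5.5 Closing the estimate

Put $\mathcal E=\mathcal E_0+\mathcal E_1+\kappa_1\mathcal I+\kappa_2\|\partial_{v_1}g\|^2$. Choose the parameters in this order:

1. $\kappa_1$ small, independently of $R$;
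2. $R$ so large that $CR^{-1/2}\mathcal D_0$ is absorbed;
3. $\kappa_2$ so small that $\kappa_2C_R\mathcal D_0$ is absorbed;
4. $\delta$ so small that $C_R\delta^{1/2}\mathcal D$ is absorbed.

From now on constants may depend on $R$. We have $\mathcal E\simeq\|f\|_X^2+\|\tilde E\|^2$, and (5.9)–(5.11) and (5.15) give
$$\mathcal E'+c\mathcal D\le C\gamma^{4/3}.$$
Since $\|\bar G\|_X+\|\bar E\|\le C\varepsilon^{1/2}$, we conclude that
$$\sup_{[0,T]}\big(\|F-\bar M\|_X^2+\|E\|_{H^2}^2\big)+\int_0^T\mathcal D\,dt\le C\delta_{\rm in}^2. \tag{5.16}$$
The constants depend on the wave only through $A$ and a compact set containing its values.

## 6. Proof of Theorem 1

### 6.1 Local solutions

In this subsection the weight $\mathsf w$ is $w$ or $1/M_*$. In both cases $|\mathsf T\mathsf w|\le C(\lambda+|E|)\nu\mathsf w$, and
$$|\langle Kh_1,h_2\rangle|\le\tfrac18|h_1|_+|h_2|_++C\|h_1\|_{L^2_v}\|h_2\|_{L^2_v}. \tag{6.1}$$
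For $w$, this follows from Lemma 3 at large velocities and (3.2) at bounded velocities.

For $1/M_*$, the condition $\bar\theta<2\theta_*$ gives a constant Maxwellian $M_\sharp$ with $M_*+\bar M^2/M_*\le CM_\sharp$. Let $\zeta_*,\zeta_*'$ be the collision partners of $\zeta,\zeta'$. Apart from the collision kernel, the factor multiplying $H_1(\zeta)H_2(\zeta')$ in $\langle K^+h_1,h_2\rangle$ is
$$\bar M(\zeta_*)\sqrt{M_*(\zeta_*')/M_*(\zeta_*)}\le C\sqrt{M_\sharp(\zeta_*)M_\sharp(\zeta_*')}.$$
Up to $C$, the right side is the factor for the background $M_\sharp$ with $W=e^s$. Lemma 3 applies to that weight with every $\eta>0$. The term $K^-$ is treated as before, since $\bar M/\sqrt{M_*}$ has Gaussian decay. This proves (6.1).

Take data at time $t_0$ with $\|F-\bar M\|_{X(\mathsf w)}+\|E\|_{L^2}+\varepsilon^{1/2}\le\delta$. Starting from $F^0=\bar M$, put $h^n=F^n-\bar M$ and
$$\mathcal A^n=E(t_0)-\int_{t_0}^t\!\int qv_1h^n\,dt',\qquad E^n=(1-\partial_x^2)^{-1}\Big(\mathcal A^n-\partial_x\!\int qh^n\Big).$$
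For $t\le t_0+1$ we have $\|E^n\|_{H^2}\le C(\delta+\sup_t\|h^n\|_{X(\mathsf w)})$. With $\mathsf T^n=\mathsf T_0+E^n\mathsf V$, solve
$$(\mathsf T^n+\nu[F^n])F^{n+1}=Q^+(F^n,F^n),\qquad F^{n+1}(t_0)=F(t_0),$$
along characteristics. This preserves nonnegativity, and
$$(\mathsf T^n+\nu)h^{n+1}=Kh^n+Q^+(h^n,h^n)-\nu[h^n]h^{n+1}-\mathsf T^n\bar M .$$

Let $Y^n=\|h^n\|^2+\|\partial_xh^n\|^2+\kappa^2\|\partial_{v_1}h^n\|^2$. Define $Y_+^n$ likewise with $\|\cdot\|_+$, and $Y_0^n$ with the unweighted norm. Apply (5.1), (6.1) and (3.2). Commutators and derivatives of the weight cost at most
$$C\big(\varepsilon+\kappa+\kappa^{-1}\|E^n\|_{H^2}\big)(Y_+^n+Y_+^{n+1}).$$
The quadratic terms cost $C\sqrt{Y^n}(Y_+^n+Y_+^{n+1})$. Fix $\kappa$ small. As long as $\varepsilon$, $Y^n$ and $\|E^n\|_{H^2}$ are small,
$$\frac d{dt}Y^{n+1}+Y_+^{n+1}\le\tfrac14Y_+^n+C\big(Y_0^n+\|E^n\|_{H^2}^2+\varepsilon\big). \tag{6.2}$$
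By induction, $\sup_tY^n+\int Y_+^ndt\le C\delta^2$ on an interval of small fixed length $T_1$.

For differences we have $\|E^n-E^{n-1}\|_{H^1}\le C\sup_t\|h^n-h^{n-1}\|$. Apply the same estimate, without derivatives, to $\Delta=h^{n+1}-h^n$. At each step,
$$\sup_t\Big(\|\Delta\|^2+\int_{t_0}^t\|\Delta\|_+^2dt'\Big)$$
is multiplied by at most $\frac14+CT_1+C\delta<1$. So the iteration converges.

In the limit, charge conservation gives $\partial_x\mathcal A=\varrho$. Hence $E=\mathcal A$, and (1.1) holds. Continuity in time follows from (5.1), and uniqueness from the difference estimate.

### 6.2 Polynomial weights

Local existence and (5.16) give a global solution with the stated bound. By (5.5), (5.10) and (5.16), $\mathcal E_1$ is integrable in time and $\mathcal E_1'$ has an integrable upper bound. Thus $\mathcal E_1\to0$. Consequently
$$\sup_x|f|^2\le C\|f\|\|\partial_xf\|\to0,\qquad\sup_xE^2\le2\|E\|\|\varrho\|\to0 .$$
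Lemmas 1 and 5 give the convergence to $M^{\rm rar}$.

### 6.3 Gaussian weights

The data also satisfy the hypotheses for polynomial weights, so Section 6.2 applies. Now use the weight $1/M_*$ and take $h^n=h^{n+1}=h=F-\bar M$ in (6.2). This gives $Y'+\frac34Y_+\le C\delta_{\rm in}^2$. Hence the solution stays in $X(1/M_*)$, and
$$Y(t)+\int_t^{t+1}Y_+\,dt'\le C\delta_{\rm in}^2 .$$
The estimate for $\partial_xh$ alone reads
$$\frac d{dt}\|\partial_xh\|^2+(c-CY_+)\|\partial_xh\|^2\le C(1+Y_+)\big(\|\partial_xh\|_{L^2_{x,v}}^2+\|\varrho\|_{H^1}^2+\gamma\big).$$
The last bracket tends to zero by Section 6.2. Gronwall's inequality gives $\|\partial_xh\|\to0$, and we conclude as before. ∎

## 7. Proof of Theorem 2(a) and (b)

We return to the weight $w$. The pair $\mathcal Y=(g,\tilde E)$ satisfies, by (5.7) and (5.8),
$$\partial_t\mathcal Y=\mathcal L\mathcal Y+\partial_x\Phi+O(\mathfrak r),$$
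where
$$\mathcal L(g,\tilde E)=\Big(Lg-\tilde E\mathsf V\bar M,\ -\int qv_1g\Big),\qquad\Phi=-\big(P^\perp v_1(g+M'(\bar U)\tilde U),\ \bar u\tilde E\big).$$
By (5.2),
$$S(t):=\sup_x|\Phi|_-^2+\|\mathfrak r\|_{L^1}^2\le C\big(\mathcal D+\gamma+\|\tilde U\|_{L^\infty}^2\big).$$
The first term on the right is integrable, and the others tend to zero. Hence, for each $\kappa>0$,
$$\Sigma(t):=\int_0^te^{-\kappa(t-t')}S(t')\,dt'\to0 .$$

For pairs $Z=(Z_1,Z_2)$ with $Z_1$ microscopic, define
$$\mathcal H(Z)=\tfrac12|Z_1|^2+\frac{Z_2^2}{2\bar\theta}-\kappa_3Z_2\int qv_1Z_1 .$$
Use Lemma 4, (3.4), (3.5) and $\int qv_1\mathsf V\bar M=-\int q^2\bar M/m$. The derivative of $\mathcal H$ in the direction $\mathcal LZ$ is at most
$$-c|Z_1|_+^2-c\kappa_3Z_2^2+C\kappa_3|Z_1|^2+C(\kappa_3+R^{-1/2})|Z_1||Z_2|,$$
with $c,C$ independent of $R$. Fix $\kappa_3$ small. We may assume that $R$ was chosen large in terms of $\kappa_3$. Then $\mathcal H\simeq|Z|^2$, and this derivative is at most $-c|Z|_+^2$.

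Fix $x_0$, and put $Z(t,x)=\int_{x_0}^x\mathcal Y(t,y)\,dy$ for $x\ge x_0$. Integration by parts gives
$$\partial_tZ=\mathcal LZ-\int_{x_0}^x(\partial_y\mathcal L)Z(t,y)\,dy+O(\sqrt S).$$
We have $|(\partial_y\mathcal L)Z|_-\le C\lambda|Z|_+$ and $\|\lambda\|_{L^1}\le C$. The time dependence of the coefficients of $\mathcal H$ costs $C\varepsilon|Z|^2$. So, for some $\kappa>0$,
$$\partial_t\mathcal H+\kappa\mathcal H+c|Z|_+^2\le CS+C\int_{x_0}^x\lambda|Z|_+^2\,dy .$$

For $t_0<t$, put
$$\Omega(x)=|Z(t,x)|^2+\int_{t_0}^te^{-\kappa(t-t')}|Z(t',x)|_+^2dt',\qquad\lambda^*(y)=\sup_{t_0\le t'\le t}\lambda(t',y).$$
Integrate in time, then apply Gronwall's inequality in $x$:
$$\Omega(x)\le C\Big(\Sigma(t)+e^{-\kappa(t-t_0)}\sup_{x_0\le y\le x}|Z(t_0,y)|^2\Big)\exp\Big(C\int_{x_0}^x\lambda^*dy\Big). \tag{7.1}$$

For (a), take $t_0=t/2$ and $[x_0,x]\subset[-t^2,t^2]$, with $t\ge1/\varepsilon$. Lemma 1 gives $\int\lambda^*dy\le C$. Cauchy–Schwarz gives $|Z(t_0,y)|^2\le Ct^2$. So $Z(t,x)\to0$ uniformly. Its second component is
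$$\int_{x_0}^x\tilde E\,dy=-\big[\phi-\alpha\bar\theta\big]_{x_0}^x,$$
and (a) follows from Lemma 1.

For (b), it remains to treat intervals inside $\{|y|\ge t^2\}$. Take $t_0=0$. For large $t$, $\lambda^*=0$ on such intervals. The additional hypotheses bound $Z(0,y)$ uniformly in $x_0$ and $y$. So (7.1) again tends to zero. ∎

## 8. Proof of Theorem 2(c)

By scaling, take $m_2=A=1$ and $m_1=\mu$. Use the variable $p=\sqrt{m_i}\,z$ for species $i$. In this section, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$ of the standard Gaussian measure.

By symmetry, each $\chi_i$ is $p_1$ times a radial function. Adding a multiple of $mz_1$ to $\chi$ does not change (3.7). So we may assume that
$$\chi_2\perp p_1,\qquad\chi_1=l\,p_1+\chi_1^\perp,\qquad\chi_1^\perp\perp p_1 .$$
Multiplied by $\sqrt\mu$, the weak form of (3.7) is
$$D_1(\chi_1,\varphi_1)+\sqrt\mu\,D_2(\chi_2,\varphi_2)+D^\mu(\chi,\varphi)=y_1q_1(p_1,\varphi_1)+\sqrt\mu\,y_2q_2(p_1,\varphi_2). \tag{8.1}$$
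Here $D_1,D_2$ are fixed positive multiples of the one-species Dirichlet form, and $D^\mu\ge0$ is the form for cross collisions. Taking $\varphi=\chi$ and using the one-species spectral gap gives
$$\|\langle p\rangle^{1/2}\chi_1^\perp\|^2+\sqrt\mu\,\|\chi_2\|^2\le C|l|. \tag{8.2}$$

Let $\varphi=(\varphi_1,0)$, with $\varphi_1$ an odd polynomial. With Gaussian measure in $p$ and $p_*$,
$$D^\mu(\chi,\varphi)=-\sigma_{12}y_1y_2\int|(p-\sqrt\mu p_*)\cdot\omega|\,\big(\chi_1(p)+\chi_2(p_*)\big)\big(\varphi_1(p')-\varphi_1(p)\big),$$
where $p'=p-\frac2{1+\mu}((p-\sqrt\mu p_*)\cdot\omega)\omega$. Setting $\mu=0$ in the kernel and in $p'$ changes this by $O(\sqrt\mu(\|\chi_1\|+\|\chi_2\|))$. At $\mu=0$, the vector $p'$ is uniformly distributed on the sphere of radius $|p|$, and $\chi_2$ integrates to zero. So, with $\varsigma=2\pi\sigma_{12}y_1y_2$,
$$D^\mu(\chi,\varphi)=\varsigma(|p|\chi_1,\varphi_1)+O\big(\sqrt\mu(\|\chi_1\|+\|\chi_2\|)\big).$$

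Taking $\varphi_1=p_1$ in (8.1) gives $|l|\le C(1+|l|^{1/2}+\sqrt\mu|l|)$. So $l$ is bounded. By (8.2), $\chi_1$ is bounded in the Gaussian $L^2$ space with weight $\langle p\rangle$, and $\sqrt\mu\|\chi_2\|\to0$. Every weak limit $\chi^0$ of $\chi_1$ satisfies
$$D_1(\chi^0,\varphi)+\varsigma(|p|\chi^0,\varphi)=y_1q_1(p_1,\varphi) \tag{8.3}$$
for odd polynomials $\varphi$, hence for all odd $\varphi$ in that space. This problem has at most one odd solution, so $\chi_1\rightharpoonup\chi^0$.

Clearly $\chi^0\ne0$, and testing (8.3) with $\chi^0$ shows that $l^0=(\chi^0,p_1)\ne0$. Write $\chi^0=l^0(p_1+h)$ with $h\perp p_1$. Passing to the limit in (3.7),
$$|q_1|\alpha\to\tfrac12\big(p_1+h,\,p_1|p|^2\big)=\tfrac52+\tfrac12\big(h,(|p|^2-4)p_1\big).$$
Testing (8.3) with $h$ gives $(|p|h,h)\le-(h,(|p|-2)p_1)$.

Put $\iota=\frac{16}3\sqrt{2/\pi}=4.255\ldots$. Gaussian integration gives
$$\big(|p|^{-1}(|p|-2)^2p_1,p_1\big)=\iota-4,\qquad\big(|p|^{-1}(|p|^2-4)^2p_1,p_1\big)=\iota .$$
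By Cauchy–Schwarz, $(|p|h,h)\le\iota-4$. A second application gives
$$\Big|\lim_{\mu\to0}|q_1|\alpha-\tfrac52\Big|\le\tfrac12\sqrt{\iota(\iota-4)}<0.6 .\qquad∎$$
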